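\documentclass[11pt]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amsmath}
\usepackage{amssymb}

\def\ip#1#2{\langle #1,#2\rangle}
\def\scr{\mathcal}
\def\e{\varepsilon}
\def\R{\mathbb R}
\def\N{\mathbb N}
\def\Pf{\scr P_{\mathrm f}}
\def\Ps{\scr P_\sigma}

\newtheorem{lem}{Lemma}
\newtheorem{prp}{Proposition}
\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}

\title[Domination on Arbitrary Sample Spaces]{Domination Results for Proper Scoring Rules on Arbitrary Sample Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\sloppy
\begin{abstract}
Accuracy arguments for probabilism rest on theorems saying that a forecast which violates the axioms of probability scores worse, whatever happens, than some forecast which obeys them. For finite sample spaces, Pruss found necessary and sufficient conditions for the scores of the probabilities to guarantee this. Here the sample space is an arbitrary measurable space. For finitely additive probabilities, we characterize the proper scoring rules that guarantee uniform domination, which on finite spaces is the same as strict domination. For countably additive probabilities on an infinite $\sigma$-algebra, we show that \textit{every} strictly proper scoring rule has a strictly proper extension to all forecasts under which no forecast is strictly dominated. Together, these results determine exactly which strictly proper rules guarantee strict domination, with no assumption of continuity, additivity or finiteness of the scores.
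\end{abstract}

\maketitle
\section{The main results}
A scoring rule says how accurate a forecast turns out to be in each possible situation. It is proper when no probabilistic forecaster expects to gain by changing forecasts. For many proper rules, each forecast that violates the axioms of probability is beaten in every situation by a single probabilistic forecast, and this has been offered as a reason to obey the axioms (e.g., \cite{Joyce}, \cite{Pettigrew}). We ask which rules support this argument when there are infinitely many events to forecast.

Let $\scr A$ be a $\sigma$-algebra of events on a nonempty set $\Omega$, and let $\scr C$ be the set of \textit{credence functions}, i.e., of functions from $\scr A$ to $\R$. Write $\Pf$ and $\Ps$ for the sets of finitely and of countably additive probabilities, and let $\scr P$ stand for either one. A \textit{scoring rule} on a set $\scr F$ with $\scr P\subseteq\scr F\subseteq\scr C$ assigns to each $c\in\scr F$ a measurable function $s(c):\Omega\to[-\infty,M]$, its \textit{score}, where $M$ is a finite constant. Higher values are better. A score is \textit{finite} if it never equals $-\infty$. For measurable $f$ bounded above, put
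$$
    E_p f=\lim_{k\to\infty}\int\max(f,-k)\,dp.
$$
The rule is \textit{proper} if $E_p s(c)\le E_p s(p)$ for all $p\in\scr P$ and $c\in\scr F$. A proper rule is \textit{strictly proper} if equality forces $c=p$, and \textit{quasi-strictly proper} if equality forces $c\in\scr P$. We write
$$
    H(p)=E_p s(p).
$$

Say that $g$ \textit{strictly dominates} $f$ if $g>f$ everywhere, and \textit{uniformly dominates} $f$ if $g$ is bounded and $g\ge f+\e$ for some $\e>0$. When $\scr A$ is finite, the two relations agree. A proper rule $s$ on $\scr P$ has the \textit{strict} (respectively, \textit{uniform}) \textit{domination property} if, whenever $s'$ is a quasi-strictly proper extension of $s$ to $\scr C$ and $c\notin\scr P$, the score $s'(c)$ is strictly (respectively, uniformly) dominated by $s(p)$ for some $p\in\scr P$.

For finite $\Omega$, Predd, et al.~\cite{Predd} proved a domination theorem for continuous additive strictly proper rules. Additivity was removed in the work of Pettigrew~\cite{Pettigrew}, Nielsen~\cite{Nielsen} and Pruss~\cite{PrussDom}. Pruss~\cite{PrussNec} then showed that a proper rule on a finite space has the strict domination property if and only if either $H$ is somewhere infinite or two conditions hold. The first is that $H(p_n)\to H(p)$ whenever $p_n\to p$ and each $s(p_n)$ is finite. The second is that the finite scores are dense in that part of the boundary of their convex hull where there is a strictly positive normal. See also \cite{PrussFin}.

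For infinite spaces, sufficient conditions for domination have been given by Schervish, Seidenfeld and Kadane~\cite{SSK14}, Kelley~\cite{Kelley} and Nielsen~\cite{NielsenInf}. On the negative side, Pruss~\cite{PrussInf} showed that in many infinite settings there is no strictly proper rule for finitely additive probabilities, and that for countably additive probabilities \textit{some} continuous strictly proper rules fail to yield domination. Kelley and Neth~\cite{KN} give related negative results. Our aim is to find necessary and sufficient conditions.

The first result carries the characterization of \cite{PrussNec} over to all sample spaces. On an uncountable space no probability gives positive weight to every point, so we replace the condition on positive normals with one on midpoints.

\begin{thm}\label{th:fa}
Let $s$ be a proper scoring rule on $\scr P=\Pf$, and let $F$ be the set of bounded members of $s[\scr P]$. The following are equivalent:
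\begin{enumerate}
\item[(a)] $s$ has the uniform domination property;
\item[(b)] either $H(p)=-\infty$ for some $p\in\scr P$, or both:
    \begin{enumerate}
    \item[(i)] $H(p)=\sup_{z\in F}E_p z$ for every $p\in\scr P$, and
    \item[(ii)] for all $y,z\in F$ and $\e>0$, there is a $w\in F$ with $w\ge\frac12(y+z)-\e$.
    \end{enumerate}
\end{enumerate}
If every finite member of $s[\scr P]$ is bounded, as is automatic when $\scr A$ is finite, they are also equivalent to:
\begin{enumerate}
\item[(c)] $s$ has the strict domination property.
\end{enumerate}
\end{thm}

Theorem~\ref{th:fa} has a short minimax proof. Our principal result, which takes most of the work, is that in the countably additive case the failure found in \cite{PrussInf} for some rules occurs for all of them.

\begin{thm}\label{th:ca}
Suppose $\scr A$ is infinite, and let $s$ be a proper scoring rule on $\scr P=\Ps$.
\begin{enumerate}
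\item[(a)] If $s$ is strictly proper, then it has a strictly proper extension $s'$ to $\scr C$ such that no member of $s'[\scr C]$ strictly dominates another.
\item[(b)] The rule $s$ has the uniform domination property if and only if $H(p)=-\infty$ for some $p\in\scr P$.
\end{enumerate}
\end{thm}

The problem posed in \cite{PrussNec} was to find the weakest assumption on a strictly proper rule, restricted to the probabilities, that guarantees strict domination. We can now answer it for every measurable space.

\begin{cor}\label{cor:all}
Let $\scr P$ be $\Pf$ or $\Ps$. A strictly proper scoring rule on $\scr P$ has the strict domination property if and only if $\scr A$ is finite and condition (b) of Theorem~\ref{th:fa} holds.
\end{cor}

Thus, with infinitely many events, no condition on how a strictly proper rule scores the probabilities can do the job that continuity does on finite spaces. A strict domination argument must either assume something beyond strict propriety about the scores of the non-probabilities, or give up strict propriety.

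For finitely additive probabilities and proper rules, very little continuity is needed. Give $\Pf$ the topology of convergence on each event, and let $\delta_\omega$ be the point mass at $\omega$.

\begin{prp}\label{prp:cont}
Let $s$ be proper on $\Pf$, with $H$ finite and lower semicontinuous, as it is whenever each $s(p)$ is bounded. Suppose that
$$
    \lim_{t\to0+}s((1-t)p+t\delta_\omega)(\omega)=s(p)(\omega)
$$
for all $p$ and $\omega$. Then $s$ has the uniform domination property.
\end{prp}

One might hope that (c) is always equivalent to (a) and (b) in Theorem~\ref{th:fa}. This is false on every infinite $\sigma$-algebra.

\begin{prp}\label{prp:ex}
If $\scr A$ is infinite, there is a proper scoring rule on $\Pf$ with $H$ finite that has the strict domination property but violates (b)(i).
\end{prp}

For rules that are proper but not strictly proper, two cases of the strict domination property remain uncharacterized here: finitely additive probabilities with some finite unbounded score, and countably additive probabilities with $\scr A$ infinite. In the latter case the property can hold, as the rule that is identically zero shows.

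Two examples on $\N=\{1,2,\dots\}$ show what lies behind Theorem~\ref{th:ca}(a). Write $p_n$ for $p(\{n\})$. For the quadratic rule $s(p)(n)=2p_n-\sum_m p_m^2$ we have $H>0$, so we may give the non-probabilities the score $0$. No $s(p)$ dominates this, since $s(p)(n)<0$ for large $n$. Here the undominated score is that of a forecast whose mass has escaped to infinity. Now take the weighted logarithmic rule
$$
    s(p)(n)=2^{-n}\log\frac{2^{-n}p_n}{\sum_m 2^{-m}p_m},
$$
which pays little attention to distant points. Substituting counting measure for $p$ gives $f(n)=2^{-n}\log 2^{-n}$. Gibbs' inequality shows that $E_pf<H(p)$ for all $p\in\Ps$. But $f$ is undominated, since $\sum_n\exp(2^ng(n))=1$ both for $g=f$ and for $g=s(p)$. Here the undominated score is that of an improper prior. Roughly, our proof shows that a strictly proper rule which avoids the first kind of failure must suffer from the second.

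Finally, Theorem~\ref{th:ca}(a) cannot be strengthened to rule out weak domination. On $\Omega=\{0,1,2,\dots\}$, consider the strictly proper rule
$$
    s(p)(\omega)=-\sum_{n\ge1}2^{-n}(p_n-1_{\{n\}}(\omega))^2,
$$
and suppose $E_pf<H(p)$ for all $p\in\Ps$. Proposition~\ref{prp:cont}, applied to $\{0,\dots,m\}$, gives a probability $q^m$ with $s(q^m)>f$ on that set. Along a subsequence, $q^m_n$ converges to some $q_n$ for each $n\ge1$. Put $q_0=1-\sum_{n\ge1}q_n$. Then $s(q^m)\to s(q)$ pointwise along the subsequence, so $s(q)\ge f$, and $s(q)\ne f$ because $E_qf<H(q)$.

\section{Proofs}
Throughout, $s$ is proper on $\scr P$, and $0\cdot(\pm\infty)=0$. If $x=ap$ with $a>0$ and $p\in\scr P$, write $|x|=a$, $\ip xf=aE_pf$, $s(x)=s(p)$ and $H(x)=aH(p)$. Expectations commute with countable mixtures of probabilities: for bounded functions this follows by uniform approximation with simple functions, and in general by monotone convergence for series.

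Let $G$ be the set of measurable functions $f$, bounded above, such that $\ip pf\le H(p)$ for all $p\in\scr P$. This set is convex, includes $s[\scr P]$, and contains every measurable function lying below one of its members. Considering point masses shows that its members are at most $M$. Say that $p\in\scr P$ \textit{supports} $f\in G$ if $\ip pf=H(p)$, and that $f$ is \textit{unsupported} if there is no such $p$.

If $H(p)=-\infty$ for some $p$, then $s$ has no quasi-strictly proper extension, and both domination properties hold vacuously. This cannot happen if $s$ is strictly proper and $\scr P$ has more than one member. So from now on we assume that $H$ is finite.

\begin{lem}\label{lem:basic}
(a)~The rule $s$ has the strict (uniform) domination property if and only if every unsupported member of $G$ is strictly (uniformly) dominated by a member of $s[\scr P]$. (b)~The function $H$ is bounded on $\scr P$. (c)~If $s$ is strictly proper, each member of $G$ is supported by at most one probability.
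\end{lem}

\begin{proof}
An extension is quasi-strictly proper exactly when it assigns an unsupported member of $G$ to each $c\notin\scr P$. This gives (a). For (b), we have $H\le M$, and if $H(p_j)\le-2^j$ for all $j\ge1$, then $p=\sum_j2^{-j}p_j$ satisfies $H(p)\le\sum_j2^{-j}H(p_j)=-\infty$. For (c), if distinct $p$ and $q$ support $f$ and $r=\frac12(p+q)$, then
$$
    H(r)\ge\ip rf=\tfrac12(H(p)+H(q))>\ip r{s(r)}=H(r),
$$
which is absurd.
\end{proof}

Recall that $\Pf$ is compact and that $p\mapsto\ip pf$ is continuous on it for bounded measurable $f$. The next proof follows the pattern of the minimax theorems of Fan~\cite{Fan} and K\"onig~\cite{Konig}. Minimax arguments were applied to domination in \cite{SSK09}.

\begin{proof}[Proof of Theorem~\ref{th:fa}]
Clearly (a) implies (c). Assume either (a), or else (c) together with the boundedness of finite scores. Since only a finite score can strictly dominate anything, in both cases every unsupported member of $G$ lies below a member of $F$. Applying this to $s(p)-\e$ gives (i), and applying it to $\frac12(y+z)-\e$ gives (ii).

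Conversely, assume (i) and (ii). Let $f\in G$ be unsupported and put $f_k=\max(f,-k)$. By (i), the open sets $\{p:\ip p{z-f_k}>0\}$, for $z\in F$ and $k\in\N$, cover $\Pf$. They increase with $k$. Hence there are $z_1,\dots,z_n\in F$ and a single $k$ such that the compact convex set
$$
    \{(\ip p{z_i-f_k})_{i=1}^n:p\in\Pf\}
$$
is disjoint from $(-\infty,0]^n$. Strict separation gives a convex combination $z$ of the $z_i$ and an $\e>0$ with $\ip p{z-f_k}\ge2\e$ for all $p$. In particular, $z\ge f_k+2\e$.

Let $D$ be the set of bounded measurable $g$ such that, for each $\delta>0$, some $w\in F$ satisfies $w\ge g-\delta$. This set includes $F$, is closed under uniform limits, and by (ii) is closed under midpoints. So it is convex and contains $z$. Thus some $w\in F$ satisfies $w\ge z-\e\ge f+\e$, and we have (a).
\end{proof}

We turn to Theorem~\ref{th:ca}, and until its proof is complete we take $\scr P=\Ps$. The following lemma is a version of the known fact that attainment in the dual representation of a convex risk measure implies the Lebesgue property (see \cite{JST}, \cite{Owari}). We need it on a restricted domain, so we give a proof, in the style of Simons~\cite{Simons}.

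\begin{lem}\label{lem:james}
Let $T_1\supseteq T_2\supseteq\cdots$ be events with empty intersection, let $-\infty<c\le\infty$, and let $X$ be the set of bounded measurable $u$ with $\sup u<c$. Let $V:X\to\R$ be convex and nondecreasing. Suppose that for each $u\in X$ there is a finite countably additive measure $x\ge0$ with
$$
    V(u')\ge V(u)+\ip x{u'-u}\qquad\text{for all }u'\in X.
$$
Then $V(u+r1_{T_k})\to V(u)$ whenever $u\in X$, $r>0$ and $\sup u+r<c$.
\end{lem}

\begin{proof}
For $0\le r<c-\sup u$, let $W(u,r)$ be the limit of the nonincreasing sequence $V(u+r1_{T_k})$. Then $W(u,r)\ge V(u)=W(u,0)$. Also, $W(u,r)$ is convex in $r$, and hence continuous at every $r>0$ in its domain.

Suppose $W(u_0,r_0)>V(u_0)+\theta r_0$ for some $\theta>0$, and put $r_n=2^{-n}r_0$. We choose $k_0<k_1<\cdots$ so that the functions $u_{n+1}=u_n+r_{n+1}1_{T_{k_n}}$ satisfy
\begin{equation}\label{eq:james}
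    W(u_n,r_n)>V(u_n)+\theta r_n
\end{equation}
for all $n$. Note that $\sup u_n+r_n\le\sup u_0+r_0<c$. Given \eqref{eq:james}, convexity yields $W(u_n,r_{n+1})<W(u_n,r_n)-\theta r_{n+1}$, so for large enough $k_n$ we have
$$
    V(u_{n+1})+\theta r_{n+1}<W(u_n,r_n)\le W(u_{n+1},r_{n+1}).
$$
The last inequality holds because $u_n+r_n1_{T_k}\le u_{n+1}+r_{n+1}1_{T_k}$ for $k\ge k_n$. This completes the recursion.

Let $u=\lim_nu_n\in X$. If $0<r<r_n$, then $u\ge u_n+r1_{T_k}$ for large $k$, so $V(u)\ge W(u_n,r)$. By continuity, $V(u)\ge W(u_n,r_n)$. With $x$ the measure for $u$, we get
$$
    \theta r_n<V(u)-V(u_n)\le\ip x{u-u_n}\le r_n\,x(T_{k_n}).
$$
So $x(T_{k_n})>\theta$ for all $n$, contrary to countable additivity.
\end{proof}

Call a rule \textit{exceptional} if $\Omega$ is countably infinite, all its subsets are events, the rule is strictly proper, and every unsupported member of $G$ is strictly dominated by a member of $G$. We will show that there are no exceptional rules.

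Adding a constant to an exceptional rule gives an exceptional rule. So does restricting it to an infinite $I\subseteq\Omega$, that is, keeping only the probabilities concentrated on $I$ and restricting their scores to $I$. Indeed, an unsupported function for the restricted rule, extended by $-\infty$, is an unsupported member of $G$, and members of $G$ restrict to members of the corresponding set for $I$.

For infinite $J\subseteq\Omega$, let
$$
    h(J)=\sup_{J'}\ \inf\{H(p):p(J')=1\},
$$
where $J'$ ranges over the cofinite subsets of $J$. The function $h$ is bounded by Lemma~\ref{lem:basic}(b), and $h(J)\ge h(I)$ whenever $J\setminus I$ is finite. If $v$ is a function on a set $S$ disjoint from $J$, write $(v,u;J)$ for the function equal to $v$ on $S$, to $u$ on $J$, and to $-\infty$ elsewhere.

\begin{lem}\label{lem:patch}
Let $s$ be exceptional, let $S$ be finite and nonempty, and let $J$ be an infinite set disjoint from $S$ with $h(J)=0$. Suppose that $v\in\R^S$ and $(v,b;J)\in G$ for some real constant $b$. Then for each $\e>0$ there is a cofinite $J'\subseteq J$ with $(v-\e,-\e;J')\in G$.
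\end{lem}

\begin{proof}
Lowering $b$ and deleting finitely many points from $J$, assume that $b<-\e$ and that $H(p)>-\e/2$ whenever $p(J)=1$. The function equal to $-\e/2$ on $J$ and to $-\infty$ elsewhere is then an unsupported member of $G$. So it is strictly dominated by a member of $G$, which must be finite on $S$. Hence for bounded $u:J\to\R$ with $\sup u<-\e/2$, the quantity
$$
    V(u)=\inf\{t\in\R:(v-t,u;J)\in G\}
$$
is less than $\infty$. It is at least $\max v-M$, and it is convex and nondecreasing in $u$.

The function $f=(v-V(u),u;J)$ is in $G$, since $f-\delta\in G$ for all $\delta>0$. As $S$ is finite, the definition of $V$ shows that no member of $G$ strictly dominates $f$. Therefore some $p$ supports $f$. This $p$ is concentrated on $S\cup J$, and $p(S)>0$, since otherwise $\ip pf<-\e/2<H(p)$. For any $u'$ in the domain of $V$, we have $\ip p{(v-V(u'),u';J)}\le\ip pf$, that is,
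$$
    V(u')\ge V(u)+\ip x{u'-u},
$$
where $x$ is the restriction of $p/p(S)$ to $J$.

Apply Lemma~\ref{lem:james} on $J$, with cofinite sets $T_k$ and $r=-\e-b$. We get $V(b+r1_{T_k})\to V(b)\le0$, so $J'=T_k$ works for large $k$.
\end{proof}

On $\N$, write $[m]=\{1,\dots,m\}$, and let $g^{[m]}$ be the function equal to $g$ on $[m]$ and to $0$ elsewhere.

\begin{lem}\label{lem:normal}
If there is an exceptional rule, then there are an exceptional rule on $\N$ and a probability $p^*$, positive at every point, such that:
\begin{enumerate}
\item[(A)] $\limsup_ng(n)\le0$ for every $g\in G$;
\item[(B)] $\inf\{H(p):p([m])=0\}\le0$ for every $m$;
\item[(C)] if $g\in G$ and $\ip{p^*}g>-\infty$, then $g^{[m]}-1/m\in G$ for every $m$.
\end{enumerate}
\end{lem}

\begin{proof}
First we make $h$ constant. Choose infinite sets $\Omega=I_0\supseteq I_1\supseteq\cdots$ such that $h(J)<h(I_j)+1/j$ for every infinite $J\subseteq I_{j-1}$. Choose an infinite $I$ with $I\setminus I_j$ finite for all $j$. For infinite $J\subseteq I$ and all $j\ge1$,
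$$
    h(I)\le h(J)=h(J\cap I_{j-1})<h(I_j)+1/j\le h(I)+1/j.
$$
Restricting to $I$ and subtracting a constant, we may thus assume that $h(J)=0$ for every infinite $J$. This survives further restriction. It implies (B), however the points are numbered. It also implies (A), because if $g\in G$ and $g\ge\e$ on an infinite $J$, then $h(J)\ge\e$.

Next we arrange for the conclusion of (C) to hold for bounded $g$. We recursively choose infinite sets $\Omega=J_0\supseteq J_1\supseteq\cdots$ and points $n_m\in J_{m-1}\setminus J_m$. At stage $m$, pick any $n_m\in J_{m-1}$, and put $S_m=\{n_1,\dots,n_m\}$ and $\delta=1/(2m)$. For infinite $J\subseteq J_{m-1}\setminus\{n_m\}$, let $K(J)$ be the set of $v\in(\delta\mathbb Z)^{S_m}$ such that $(v,b;J')\in G$ for some real $b$ and some cofinite $J'\subseteq J$. This is a downward closed subset of $(\delta\mathbb Z\cap(-\infty,M])^{S_m}$, and it can only grow when $J$ shrinks.

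Dickson's lemma says that every subset of $\N^m$ has only finitely many minimal elements in the coordinatewise order. Hence every downward closed subset of $(\delta\mathbb Z\cap(-\infty,M])^{S_m}$ consists of the points lying below one of finitely many maximal elements. Applying this to the union of a chain shows that there is no infinite strictly increasing sequence of such sets. So we can choose $J$ with $K(J)$ maximal under inclusion. Applying Lemma~\ref{lem:patch} to each maximal element of $K(J)$, we get a cofinite $J_m\subseteq J$ with
\begin{equation}\label{eq:stable}
    (v-\delta,-\delta;J_m)\in G\qquad\text{for all }v\in K(J).
\end{equation}

Now restrict the rule to $I'=\{n_1,n_2,\dots\}$, and let $g$ be a bounded member of the set $G$ for the restricted rule. Fix $m$, with $\delta$, $K$ and $J$ as at stage $m$, and let $v$ result from rounding the values of $g$ on $S_m$ down to multiples of $\delta$. Since $I'\setminus S_m\subseteq J_m\subseteq J$, maximality gives $v\in K(I'\setminus S_m)=K(J)$. Rename $n_i$ as $i$. Then \eqref{eq:stable} shows that for the restricted rule,
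\begin{equation}\label{eq:bounded}
    g^{[m]}-1/m\in G\qquad\text{for all bounded }g\in G\text{ and all }m.
\end{equation}

It remains to construct $p^*$. Call $v\in\mathbb Q^{[m]}$ \textit{bad} if the set $G_v=\{g\in G:g\ge v\text{ on }[m]\}$ is nonempty but $(v,b;\N\setminus[m])\notin G$ for every real $b$. If $v$ is bad and $j\ge1$, there is a probability $p$ with
$$
    \ip p{(v,-2^j;\N\setminus[m])}>H(p)\ge\ip pg\qquad\text{for all }g\in G_v.
$$
So $p(\N\setminus[m])>0$, and the probability $q_j$ obtained by conditioning $p$ on $\N\setminus[m]$ satisfies $\ip{q_j}g<-2^j$ for all $g\in G_v$. Thus $q_v=\sum_j2^{-j}q_j$ gives expectation $-\infty$ to every member of $G_v$.

Let $p^*$ be a mixture, with positive weights, of all the point masses and all the countably many $q_v$. Suppose $g\in G$ and $\ip{p^*}g>-\infty$. Then $g$ is finite, and no rational $v$ lying below $g$ on $[m]$ is bad. By \eqref{eq:bounded}, $(v,0;\N\setminus[m])-1/m\in G$ for every such $v$. Letting $v$ tend to the restriction of $g$ to $[m]$ gives (C).
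\end{proof}

Suppose we have a rule as in Lemma~\ref{lem:normal}, and take $M>0$. Identify finite measures on $\N$ with nonnegative members of $\ell^1$, and put
\begin{align*}
    Z&=\{x\in\ell^1:x\ge p^*\},\\
    \Gamma&=\{g\in[-\infty,M]^\N:g^{[m]}-1/m\in G\text{ for all }m\}.
\end{align*}
Give $Z$ the norm topology and $\Gamma$ the product topology. Each map $g\mapsto\ip p{g^{[m]}}$ is continuous, so $\Gamma$ is compact and metrizable. By definition,
\begin{equation}\label{eq:lower}
    H(x)\ge\ip x{g^{[m]}}-|x|/m
\end{equation}
for $g\in\Gamma$ and every nonzero finite measure $x$. Letting $m\to\infty$ shows that $\Gamma\subseteq G$. If $x\in Z$, then $\ip{p^*}{s(x)}>-\infty$ because $H(x)$ is finite, so $s(x)$ is finite and belongs to $\Gamma$ by (C).

We need two semicontinuity facts. First, $H$ is lower semicontinuous on $Z$. For it is the supremum of the right-hand side of \eqref{eq:lower} over all $m$ and all finite $g\in\Gamma$, as we see by taking $g=s(x)$. Second, $(x,g)\mapsto\ip xg$ is upper semicontinuous on $Z\times\Gamma$, being the infimum over $m$ of the continuous functions $\ip x{g^{[m]}}+Mx(\N\setminus[m])$.

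For $g\in G$, define the \textit{regret} $R(x,g)=H(x)-\ip xg\in[0,\infty]$.

\begin{lem}\label{lem:generic}
In this setting, let $x_0\in Z$. There are $x\ge x_0$ arbitrarily close to $x_0$ with the following property. If $x([N])<|x|/2$, then there is an $\eta>0$ such that $p([N])<1/2$ whenever $p$ supports some $g\in\Gamma$ with $R(x,g)\le\eta$.
\end{lem}

\begin{proof}
The set $Z_0=\{x\in\ell^1:x\ge x_0\}$ is a complete metric space. For $\e>0$ and $k\in\N$, let $Z_{\e,k}$ consist of the $x\in Z_0$ for which some $g\in\Gamma$ has $R(x,g)=0$ and $g(n)\le\e$ for all $n>k$. This set is closed, since $\Gamma$ is compact and $R$ is lower semicontinuous on $Z\times\Gamma$. For fixed $\e$ these sets cover $Z_0$, by (A) applied to $s(x)$. By Baire's theorem, the union over $k$ of their interiors in $Z_0$ is dense and open, and the intersection of these unions over rational $\e>0$ is dense. Let $x$ be any point of that intersection.

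For rational $\e>0$, there are $k$ and $t>0$ such that $x+t\delta_n\in Z_{\e,k}$ for all $n$. For $n>k$, it follows that $H(x+t\delta_n)\le H(x)+t\e$. Since $\ip xg+tg(n)\le H(x+t\delta_n)$ for $g\in G$, we obtain
\begin{equation}\label{eq:spike}
    g(n)\le\e+R(x,g)/t\qquad\text{for all }g\in G\text{ and }n>k.
\end{equation}

Suppose $x([N])<|x|/2$ but no $\eta$ works. Then there are $g_j\in\Gamma$ with $R(x,g_j)\to0$, supported by probabilities $p_j$ with $p_j([N])\ge1/2$. Passing to a subsequence, assume that $g_j\to g\in\Gamma$ and $p_j\to\mu$ pointwise. Then $R(x,g)=0$, so $g$ is finite, and $\mu$ is a measure with $|\mu|\le1$ and $\mu([N])\ge1/2$.

Let $z=s(x+\mu)\in\Gamma$. With $\e$, $k$ and $t$ as above and $m\ge k$, \eqref{eq:lower} and \eqref{eq:spike} give
$$
    \ip{p_j}{z^{[m]}}-1/m\le H(p_j)=\ip{p_j}{g_j}\le\ip{p_j}{g_j^{[m]}}+\e+R(x,g_j)/t.
$$
Let $j\to\infty$, then $m\to\infty$, and then $\e\to0$. We get $\ip\mu z\le\ip\mu g$. Therefore
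$$
    \ip xz+\ip\mu z=H(x+\mu)\ge\ip xg+\ip\mu g\ge H(x)+\ip\mu z.
$$
Both terms on the left are finite, so $\ip x{s(x+\mu)}\ge H(x)$. By strict propriety, $x+\mu$ is proportional to $x$, and hence so is $\mu$. But $\mu([N])\ge|\mu|/2>0$ while $x([N])<|x|/2$, a contradiction.
\end{proof}

We can now build the score that plays the role of the improper prior's. The last step of the next proof is Blyth's method~\cite{Blyth} for proving admissibility.

\begin{lem}\label{lem:none}
There is no exceptional rule.
\end{lem}

\begin{proof}
Otherwise take one as in Lemma~\ref{lem:normal}. Starting with $x_0=p^*$ and $\eta_0=1$, we construct $x_N\in Z$ and $0<\eta_N\le\eta_{N-1}/2$ so that the sets
$$
    \Gamma_N=\{g\in\Gamma:R(x_N,g)\le\eta_N\}
$$
decrease, and so that for $N\ge1$ every $p$ supporting a member of $\Gamma_N$ has $p([N])<1/2$.

Write $x=x_{N-1}$, $\eta=\eta_{N-1}$ and $z=s(x)$. Choose $m\ge N$ with
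$$
    \ip x{z^{[m]}}-4|x|/m>H(x)-\eta/8.
$$
By (B), there is a measure $y$ with $y([m])=0$, $|y|=2|x|$ and $H(y)<\eta/8$. Choose $x_N=x+y+d$ with the property in Lemma~\ref{lem:generic}, where $d\ge0$ is so small that $|d|<|x|$, $M|d|<\eta/8$ and $\ip d{z^{[m]}}>-\eta/8$.

By \eqref{eq:lower} applied to $z$, we have $H(x_N)>H(x)-\eta/4$. For $g\in G$, we have $\ip{x_N}g\le\ip xg+H(y)+M|d|\le\ip xg+\eta/4$. Thus
$$
    R(x,g)\le R(x_N,g)+\eta/2,
$$
and any $\eta_N\le\eta/2$ makes $\Gamma_N\subseteq\Gamma_{N-1}$. Moreover, $x_N([N])\le|x|+|d|<|x_N|/2$, so Lemma~\ref{lem:generic} gives the remaining requirement once $\eta_N$ is small enough.

Each $\Gamma_N$ is compact and contains $s(x_N)$, so there is a $g\in\bigcap_N\Gamma_N$, and $g$ is finite. A probability supporting $g$ would have $p([N])<1/2$ for all $N$, contrary to countable additivity. So $g$ is unsupported, and some $g'\in G$ strictly dominates it. But then, for every $N$,
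$$
    0<p^*(\{1\})(g'(1)-g(1))\le\ip{x_N}{g'}-\ip{x_N}g\le R(x_N,g)\le\eta_N,
$$
which is impossible as $\eta_N\to0$.
\end{proof}

To pass to general $\scr A$, suppose that $B_1,B_2,\dots$ are disjoint events and $\omega_n\in B_n$. A probability $r$ on $\N$ determines $\bar r=\sum_nr(\{n\})\delta_{\omega_n}$, and the formula $s_0(r)(n)=s(\bar r)(\omega_n)$ defines a proper rule on $\N$, which is strictly proper if $s$ is. Let $G_0$ be the set $G$ for this rule. For $f\in G_0$, let $\tilde f$ equal $f(n)$ on $B_n$ and $-\infty$ outside $\bigcup_nB_n$.

\begin{lem}\label{lem:lift}
If $\scr A$ is infinite, the $B_n$ and $\omega_n$ can be chosen so that $\tilde f\in G$ for every $f\in G_0$.
\end{lem}

\begin{proof}
We need only check $\ip p{\tilde f}\le H(p)$ when $\ip p{\tilde f}$ is finite, in which case $p$ is concentrated on $\bigcup_nB_n$. If $\scr A$ has infinitely many atoms, i.e., minimal nonempty events, let the $B_n$ be distinct atoms. Then any such $p$ has the form $\bar r$, and we are done.

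Otherwise, the complement $C_1$ of the union of the atoms is a nonempty event containing no atom. Subtracting a constant, assume $M=0$. Given a nonempty event $C_n\subseteq C_1$, pick $\omega_n\in C_n$, and let $Q_n$ be the countable set of mixtures of $\delta_{\omega_1},\dots,\delta_{\omega_n}$ with rational weights. The event
$$
    \{\omega\in C_n:s(q)(\omega)=s(q)(\omega_n)\text{ for all }q\in Q_n\}
$$
is not an atom, so it splits into an event $A_n$ containing $\omega_n$ and a nonempty event $C_{n+1}$. After the recursion, put
$$
    B_n=\{\omega\in A_n:s(q)(\omega)=s(q)(\omega_n)\text{ for all }q\in\textstyle\bigcup_mQ_m\}.
$$
For $q\in Q_n$, the score $s(q)$ has the constant value $s(q)(\omega_{\min(i,n)})$ on $B_i$.

Let $\ip p{\tilde f}$ be finite, and put $p_n=\sum_ip(B_i)\delta_{\omega_{\min(i,n)}}$. For $\lambda>1$, choose $q\in Q_n$ with $p_n\le\lambda q$ and $q\le\lambda p_n$. As scores are nonpositive,
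$$
    H(p)\ge\ip p{s(q)}=\ip{p_n}{s(q)}\ge\lambda H(q)\ge\lambda\ip q{s(p_n)}\ge\lambda^2H(p_n).
$$
Letting $\lambda\to1$ and using $f\in G_0$, we get
$$
    H(p)\ge H(p_n)\ge\sum_{i<n}p(B_i)f(i)+f(n)\sum_{i\ge n}p(B_i).
$$
It suffices to show that the last term tends to $0$ along a subsequence. This is clear unless $f(n)\to-\infty$. In that case there are infinitely many $n$ with $f(n)=\max_{i\ge n}f(i)$, and for these the last term lies between $\sum_{i\ge n}p(B_i)f(i)$ and $0$. The former quantity is the tail of a convergent series.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:ca}]
For (a), choose $B_n$ and $\omega_n$ as in Lemma~\ref{lem:lift}. By Lemma~\ref{lem:none}, there is an unsupported $f\in G_0$ that no member of $G_0$ strictly dominates. We have $\tilde f\in G$. If $\tilde f$ is unsupported, let $f^*=\tilde f$.

Otherwise, by Lemma~\ref{lem:basic}(c), exactly one $p$ supports $\tilde f$. It is concentrated on $\bigcup_nB_n$, and it differs from $\sum_np(B_n)\delta_{\omega_n}$ because $f$ is unsupported. Hence some event $E$ containing none of the $\omega_n$ has $p(E)>0$. Let $f^*=\tilde f-1_E$. Any probability supporting $f^*$ would support $\tilde f$, and $p$ does not support $f^*$.

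In either case, $f^*$ is an unsupported member of $G$ with $f^*(\omega_n)=f(n)$. No $g\in G$ strictly dominates it, since $n\mapsto g(\omega_n)$ belongs to $G_0$. Extend $s$ by setting $s'(c)=f^*$ for all $c\notin\Ps$. The extension is strictly proper, and all its scores lie in $G$. Nor can any $g\in G$ strictly dominate the score of a probability $q$, since countable additivity would then give $\ip qg>H(q)$. This proves (a).

For (b), we must show that the uniform domination property fails when $H$ is finite. For bounded measurable $u$, let
$$
    V(u)=\sup_{p\in\Ps}(\ip pu-H(p)).
$$
This is convex and nondecreasing, and is finite by Lemma~\ref{lem:basic}(b). Choose nonempty events $T_k$ decreasing to $\varnothing$. If the supremum were attained for every $u$, Lemma~\ref{lem:james} would give $V(r1_{T_k})\to V(0)$ for every $r>0$. That is impossible, since $V(r1_{T_k})\ge r-M$. So the supremum is unattained for some $u$, and $f=u-V(u)$ is an unsupported member of $G$ with $V(f)=0$. Then $f+\e\notin G$ for every $\e>0$, so no member of $s[\Ps]$ uniformly dominates $f$.
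\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:all}]
If $\scr A$ is finite, then $\Pf=\Ps$ and Theorem~\ref{th:fa} applies. If $\scr A$ is infinite and $\scr P=\Ps$, use Theorem~\ref{th:ca}(a). In the remaining case there is no strictly proper rule (cf.~\cite{PrussInf}). To see this, choose points $\omega_n$ in disjoint events. The $2^{2^{\aleph_0}}$ ultrafilters $U$ on $\N$ give distinct probabilities $p_U(A)=\lim_U1_A(\omega_n)$. There are only $2^{\aleph_0}$ sequences of extended reals, so for some $U\ne U'$ the scores $s(p_U)$ and $s(p_{U'})$ agree at every $\omega_n$. Then $\ip{p_U}{s(p_{U'})}=H(p_U)$.
\end{proof}

For the two Propositions we return to $\scr P=\Pf$. The first uses the maximum entropy argument familiar from Gr\"unwald and Dawid~\cite{GD}.

\begin{proof}[Proof of Proposition~\ref{prp:cont}]
If every score is bounded, then $H(p)=\sup_q\ip p{s(q)}$ is a supremum of continuous functions, which justifies the remark in the statement.

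Let $f\in G$ be unsupported and put $f_k=\max(f,-k)$. The sets $\{p:\ip p{f_k}<H(p)\}$ are open, increase with $k$, and cover $\Pf$, so one of them is all of $\Pf$. For that $k$, the lower semicontinuous function $H(p)-\ip p{f_k}$ attains a minimum $\e>0$ at some $p$. For $q=(1-t)p+t\delta_\omega$ with $0<t<1$, minimality and propriety give
$$
    \ip q{s(q)-f_k}\ge\e\ge\ip p{s(q)-f_k}.
$$
Hence $s(q)(\omega)\ge f_k(\omega)+\e$. Letting $t\to0$, we get $s(p)\ge f_k+\e$, so $s(p)$ uniformly dominates $f$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prp:ex}]
Partition $\Omega$ into nonempty events $A_0,A_1,\dots$, and pick $\omega_n\in A_n$. Let $U$ be the set of nonincreasing sequences $u=(u_n)_{n\ge1}$ in $[-\infty,-1]$, which is compact in the product topology. Put $\psi_n(t)=|t|^{-1/n}$, with $\psi_n(-\infty)=\psi_n'(-\infty)=0$. On $(-\infty,-1]$, this function is strictly convex and has derivative $\psi_n(t)/(n|t|)\in(0,1]$. Define
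$$
    V(u)=\sum_{n\ge1}n^{-2}\psi_n(u_n)+\sup_{n\ge1}\psi_n(u_n)\in[0,3].
$$
Let $z_u$ equal $-V(u)$ on $A_0$ and $u_n$ on $A_n$ for $n\ge1$. For $p\in\Pf$,
$$
    \ip p{z_u}=-p(A_0)V(u)+\sum_{n\ge1}p(A_n)u_n+\Big(1-\sum_{n\ge0}p(A_n)\Big)\inf_nu_n.
$$
Each of the three terms is upper semicontinuous in $u$. So we can let $s(p)$ be a $z_u$ that maximizes $\ip p{z_u}$. This rule is proper, and $H\ge-3$. We have $H(\delta_{\omega_0})=0$, by taking every $u_n=-\infty$, whereas $V(u)\ge1$ whenever $z_u$ is bounded. Thus (b)(i) fails.

We claim that for each $u\in U$ there is a summable sequence $x_n\ge0$, with $\sum_nx_nu_n$ finite, such that $u$ is the unique maximizer over $U$ of
$$
    \Phi(w)=-V(w)+\sum_nx_nw_n.
$$
Let $r=\sup_n\psi_n(u_n)$. Put $a_n=n^{-2}$, except that if this supremum is attained, add $1$ to $a_n$ at one index where it is attained. Let $x_n=a_n\psi_n'(u_n)$. Both $x_n$ and $x_n|u_n|$ are at most $a_n/n$. The nonnegative function $a_n\psi_n(t)-x_nt$ has its unique minimum on $[-\infty,-1]$ at $t=u_n$. So it suffices to find a constant $\kappa$ such that
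$$
    V(w)\ge\kappa+\sum_na_n\psi_n(w_n)
$$
whenever $\Phi(w)>-\infty$, with equality at $w=u$.

If the supremum is attained, $\kappa=0$ works. If not, then $r=\limsup_n\psi_n(u_n)>0$, and $\kappa=r$ works. For suppose $\sup_n\psi_n(w_n)<r$. Then there is a $\theta>1$ such that $\psi_n(u_n)\ge\max(\theta\psi_n(w_n),r/2)$ for infinitely many $n$. For these $n$,
$$
    x_n|w_n|\ge\theta^nx_n|u_n|\ge r\theta^n/(2n^3),
$$
so $\Phi(w)=-\infty$. This proves the claim. In particular, every $z_u$ belongs to $s[\Pf]$, since $z_u=s(\delta_{\omega_0}+\sum_nx_n\delta_{\omega_n})$.

Now let $f\in G$ be unsupported. Put $D_0=A_0$ and $D_n=\bigcup_{m\ge n}A_m$ for $n\ge1$, and let $u_n=\sup_{D_n}f$ for $n\ge0$. Taking a cluster point of point masses along a maximizing sequence gives $e_n\in\Pf$ with $e_n(D_n)=1$ and $\ip{e_n}f=u_n$. We have $u_1<H(e_1)\le-1$, so $u=(u_n)_{n\ge1}\in U$. Take the sequence $x_n$ for this $u$, and put $x=e_0+\sum_{n\ge1}x_ne_n$. Since $\ip{e_n}{z_w}\le w_n$ for all $w\in U$ and $n\ge1$,
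$$
    u_0+\sum_{n\ge1}x_nu_n=\ip xf<H(x)\le\max_{w\in U}\Phi(w)=-V(u)+\sum_{n\ge1}x_nu_n.
$$
Hence $u_0<-V(u)$.

For small $\e>0$, the sequence $w_n=\max(u_n,-\e^{-n})+\e$ belongs to $U$ and satisfies $w_n>u_n$ and $\psi_n(w_n)\le\psi_n(u_n)+2\e$. So $V(w)\le V(u)+6\e$, and for small enough $\e$ we have $u_0<-V(w)$. Then $z_w$ strictly dominates $f$, and Lemma~\ref{lem:basic}(a) completes the proof.
\end{proof}

\end{document}
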